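\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Hermitian space forms with $J$-invariant curvature]
{Hermitian manifolds with $J$-invariant curvature and constant Levi-Civita holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


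\begin{abstract}
It is conjectured that a compact Hermitian manifold whose Levi-Civita connection has constant holomorphic sectional curvature $c$ is K\"ahler if $c\neq0$ and flat if $c=0$. The conjecture holds for surfaces and is open in higher dimensions. We prove it, in every dimension and for every $c$, for Hermitian manifolds satisfying Gray's third curvature identity, that is, those whose Riemann curvature tensor is invariant under the complex structure. This settles the compact case of the Gray--Vanhecke classification problem for that class. The main step is a pointwise estimate: the sectional curvature of such a manifold, compact or not, is at most $\max\{c,c/4\}$. It comes from a transport equation for the curvature, whose compatibility condition we evaluate on a suitably chosen extremal plane.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

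Let $(M^n,J,g)$ be a connected Hermitian manifold of complex dimension $n\geq2$, and let $R$ be the curvature of its Levi-Civita connection. The holomorphic sectional curvature $H(X)$ of a unit vector $X$ is the sectional curvature of the plane spanned by $X$ and $JX$. The following conjecture is still open; see \cite[Conjecture 2]{CZlck}.

\begin{conjecture}\label{conj1}
If $M$ is compact and $H$ is equal to a constant $c$, then $g$ is K\"ahler for $c\neq0$ and flat for $c=0$.
\end{conjecture}

For $n=2$ this was established by Sato and Sekigawa \cite{SS} and by Apostolov, Davidov and Mu\v{s}karov \cite{ADM}. In higher dimensions, work has concentrated on metrics with a special type of torsion or symmetry. We refer to \cite{DGM} for twistor spaces, to \cite{RaoZ} for Bismut K\"ahler-like metrics, to \cite{LiZ} for nilmanifolds, and to the recent paper of Chen and Zheng \cite{CZlck} for locally conformally K\"ahler metrics.

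Much more is known about the parallel question for the Chern connection. Wang and Zheng \cite{WZ} proved that a nonzero constant forces the metric to be K\"ahler, following work of Qin and Tian \cite{QT} on threefolds. When the constant is zero, compact threefolds are Chern flat by Chen and Zheng \cite{CZ3}, while \cite{QT} gives counterexamples in dimensions $n\geq7$.

The Levi-Civita problem has a different character, because it has many non-K\"ahler local solutions. Any orthogonal complex structure on an open subset of a real space form has constant $H$. So does any local complex structure compatible with the quaternionic structure of a quaternionic space form. Even the case of constant sectional curvature contains two well-known theorems: there is no orthogonal complex structure on the round $S^6$ (LeBrun \cite{LeBrun}), and none on a compact hyperbolic manifold of dimension at least four (Gauduchon \cite{Gau}, see also Hern\'andez-Lamoneda \cite{HL}).

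All these examples, as well as all K\"ahler metrics, satisfy
\begin{equation}\label{eq:gray}
R(JX,JY,JZ,JW)=R(X,Y,Z,W).
\end{equation}
This is the third curvature identity of Gray \cite{Gray76}. For integrable $J$ it is equivalent to his second identity. When it holds we will say that $g$ has \emph{$J$-invariant curvature}.

The classification of the manifolds with constant $H$ in Gray's classes is an old problem. Gray \cite{Gray74} solved it for nearly K\"ahler manifolds. Gray and Vanhecke \cite{GV} took it up for general classes of almost Hermitian manifolds, and solved it for quasi-K\"ahler manifolds satisfying the second identity. Tricerri and Vanhecke \cite{TV} treated the case in which $R$ is a combination of the curvature tensors of a real and a complex space form. Here we give the answer for compact Hermitian manifolds.

\begin{theorem}\label{thm1}
Let $(M^n,J,g)$ be a compact Hermitian manifold with $J$-invariant curvature and $H\equiv c$. If $c\neq0$, then $g$ is K\"ahler, hence a complex space form. If $c=0$, then $g$ is flat.
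\end{theorem}

No assumption is made on the torsion, on the dimension, or on the sign of $c$. In the flat case $g$ need not be K\"ahler, as the tori of Borisov, Salamon and Viaclovsky \cite{BSV} show. We stress that Conjecture~\ref{conj1} without \eqref{eq:gray} is not proved here; see Remark~\ref{rem:open}.

The two hypotheses of Theorem~\ref{thm1} together are equivalent to a single equation, of the type considered by Tanno \cite{Tanno}. This gives the following consequence.

\begin{corollary}\label{cor}
Let $(M^n,J,g)$ be a compact Hermitian manifold and $c\in\R$. Then $g$ is K\"ahler (for $c\neq0$) or flat (for $c=0$) under either of the following conditions:
\begin{enumerate}
\item $R(X,JX)JX=cX$ for every unit vector $X$;
\item $H\equiv c$, and $c$ is an upper bound or a lower bound for the sectional curvature.
\end{enumerate}
\end{corollary}

Behind Theorem~\ref{thm1} is an estimate which needs no global hypothesis. Complex space forms show that it is sharp.

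\begin{theorem}\label{thm:local}
On any Hermitian manifold with $J$-invariant curvature and $H\equiv c$, the sectional curvature is at most $\max\{c,c/4\}$.
\end{theorem}

Compactness can also be weakened, in two ways.

\begin{theorem}\label{thm:complete}
Let $(M^n,J,g)$ be a complete Hermitian manifold with $J$-invariant curvature and $H\equiv c$.
\begin{enumerate}
\item Suppose that $M$ has finite volume. Then $g$ is K\"ahler if $c<0$, and flat if $c=0$.
\item Suppose that $|\nabla J|$ is bounded. Then all sectional curvatures lie between $c/4$ and $c$. In particular $g$ is flat if $c=0$. If $c>0$, then $M$ is holomorphically isometric to $\C\mathbb P^n$ with a Fubini--Study metric.
\end{enumerate}
\end{theorem}

We now outline the argument. Put $E=T^{1,0}M$, and subtract from $R$ the tensor of constant sectional curvature $c$. The difference $P$ is equivalent to a Hermitian form on $\Lambda^2E$, so it defines a function $\kappa$ on the complex two-planes in $E$. This function equals $0$ on a real space form and $c$ on a complex space form. The second Bianchi identity expresses the derivative of $P$ in terms of $P$ and $\nabla J$. It also imposes a constraint which is linear in $\nabla J$, and differentiating this constraint produces a second one which is quadratic in $\nabla J$. For the Chern connection on threefolds, a transport equation for the skew part of the curvature and its compatibility condition are used in \cite[\S\S2, 4]{CZ3}; see also \cite[\S4]{WZ}.

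Next, in the manner of Berger, we look at a plane where $\kappa$ takes a nonzero extreme value $k$ over a given point. Among these planes we minimize a second quantity $\theta$, which is quadratic in $\nabla J$. The quadratic constraint then removes all terms of uncertain sign, and we find that $k-c=2\theta\geq0$ and that $k(k-c)$ is a derivative of $\kappa$ along $M$. The first relation gives the lower bound for $\kappa$ and the second gives the upper bound. The final steps are classical. For $c\leq0$ we use the divergence formula for the Lee form, as in \cite{Gau,HL}. For $c>0$ we use the Ricci form of the canonical bundle, as in \cite{LeBrun,BH}, and Berger's rigidity theorem.

Section~\ref{sec:prelim} sets up the notation and describes the curvature tensor. The transport equation and the two constraints are derived in \S\ref{sec:bianchi}. Section~\ref{sec:extremal} contains the analysis of extremal planes and the proof of Theorem~\ref{thm:local}. The two parts of Theorem~\ref{thm:complete} are proved in \S\ref{sec:negative} and \S\ref{sec:positive}. In \S\ref{sec:conclusion} we deduce Theorem~\ref{thm1} and discuss examples.

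\section{Preliminaries}\label{sec:prelim}

We extend $g=\langle\,,\,\rangle$ and all other tensors complex multilinearly. The Hermitian product on $E$ is $(a,b)=\langle a,\bar b\rangle$. The letters $a,b,e,u,v,w$ denote vectors in $E$, and $x,y$ denote vectors in $\bar E$. The Levi-Civita connection is $\nabla$, and
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle .
\]
An orthonormal pair $X,Y$ has sectional curvature $\sec(X,Y)=R(X,Y,Y,X)$. If $|X|=1$ and $v=(X-\sqrt{-1}JX)/\sqrt2$, then $H(X)=R(v,\bar v,v,\bar v)$.

Write
\[
\nabla=D+\gamma,\qquad \gamma_Z=\tfrac12J\nabla_ZJ .
\]
The connection $D$ preserves $g$ and $J$. The endomorphism $\gamma_Z$ is skew-symmetric and interchanges $E$ and $\bar E$. For sections of $E$, the expression $\langle\nabla_uv,w\rangle$ is skew in $v,w$. It is symmetric in $u,v$ because $J$ is integrable, so it vanishes. Thus
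\begin{equation}\label{eq:integrable}
\gamma_uv=0,\qquad \gamma_xy=0,
\end{equation}
and the same holds with $\gamma$ replaced by $D_Z\gamma$. The remaining components of $\gamma$ are recorded by
\[
j_v:E\longrightarrow E,\qquad j_va=\gamma_v\bar a=\overline{\gamma_{\bar v}a}.
\]
The vector $j_va$ is linear in $v$ and conjugate linear in $a$, and
\begin{equation}\label{eq:jskew}
(j_va,b)=-(j_vb,a).
\end{equation}
The metric is K\"ahler exactly when $j=0$. Let $R^D$ be the curvature of $D$.

\begin{lemma}\label{lem:curv}
On any Hermitian manifold, $R(u,v,a,b)=0$ and
\begin{align}
R(u,y,a,b)&=\langle(D_u\gamma)_ya+\gamma_{\gamma_yu}a,\,b\rangle,\label{eq:R31}\\
R(u,v,x,y)&=\langle(D_u\gamma)_vx-(D_v\gamma)_ux,\,y\rangle,\label{eq:R22}\\
\langle R^D(u,v)a,y\rangle&=R(u,v,a,y),\qquad
\langle R^D(v,\bar v)a,\bar a\rangle=R(v,\bar v,a,\bar a)+|j_va|^2.\label{eq:RD}
\end{align}
\end{lemma}
\begin{proof}
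The torsion of $D$ is $\gamma_YX-\gamma_XY$. Expanding the curvature of $D+\gamma$ therefore gives
\[
R(X,Y)=\bigl\{R^D(X,Y)+[\gamma_X,\gamma_Y]\bigr\}
+\bigl\{(D_X\gamma)_Y-(D_Y\gamma)_X+\gamma_{\gamma_YX-\gamma_XY}\bigr\}.
\]
The first group of terms preserves types and the second reverses them. Each formula follows by taking the relevant group and using \eqref{eq:integrable}. For the last one, note that $\langle[\gamma_v,\gamma_{\bar v}]a,\bar a\rangle=-\langle\gamma_{\bar v}a,\gamma_v\bar a\rangle=-|j_va|^2$.
\end{proof}

Given a constant $c$, put
\[
P=R-cR_0,\qquad R_0(X,Y,Z,W)=\langle Y,Z\rangle\langle X,W\rangle-\langle X,Z\rangle\langle Y,W\rangle .
\]
The tensor $R_0$ is parallel, so $P$ satisfies both Bianchi identities.

\begin{lemma}\label{lem:equiv}
Suppose that $H\equiv c$. Then
\begin{equation}\label{eq:half}
P(u,x,v,y)=\tfrac12P(u,v,x,y).
\end{equation}
Moreover, the following conditions are equivalent:
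\begin{enumerate}
\item[(i)] the curvature is $J$-invariant;
\item[(ii)] $P$ vanishes unless it has exactly two arguments of each type;
\item[(iii)] $R(X,JX)JX=cX$ for every unit vector $X$.
\end{enumerate}
They hold if $\sec\leq c$ everywhere or $\sec\geq c$ everywhere.
\end{lemma}
\begin{proof}
We have $P(v,\bar v,v,\bar v)=0$, and hence $P(v,y,v,y)=0$ for all $v,y$. Polarization and pair symmetry give $P(u,x,v,y)=-P(v,x,u,y)$. The first Bianchi identity then gives \eqref{eq:half}.

Applying $J$ to all arguments multiplies a component with $m$ arguments in $E$ by $(-1)^m$. The components of $R$ with $m=0,4$ vanish by Lemma~\ref{lem:curv}, and $R_0$ has only components with $m=2$. So (i) and (ii) are equivalent.

Condition (iii), applied to $X$ and to $JX$, says that $P(v,\bar v)v=0$ for all $v$. Since $P(v,\bar v,v,y)=0$ by \eqref{eq:half}, this means $P(v,\bar v,v,u)=0$, which follows from (ii). Conversely, this equation polarizes to $P(v,u,v,y)=0$. Then $P(a,b,e,y)$ is alternating in $a,b,e$, and it vanishes by the first Bianchi identity. Together with its conjugate this gives (ii).

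Finally, if $\sec-c$ has a sign, the quadratic form $Y\mapsto P(Y,JX,JX,Y)$ is semidefinite. It vanishes at $Y=X$, so $X$ lies in its kernel, which is (iii).
\end{proof}

\emph{From here until the end of \S\ref{sec:positive}, we assume that $H\equiv c$ and that the curvature is $J$-invariant.} By Lemma~\ref{lem:equiv}, $P$ is determined by the Hermitian form
\[
[\,a\wedge b,\,u\wedge v\,]=P(a,b,\bar u,\bar v)
\]
on $\Lambda^2E$. For a complex two-plane $\Pi\subset E$ with unitary basis $u,v$, define
\[
\kappa(\Pi)=[\,u\wedge v,u\wedge v\,].
\]
Since $R_0(u,v,\bar u,\bar v)=-1$, we have
\begin{equation}\label{eq:kappa-c}
R(u,v,\bar u,\bar v)=\kappa(\Pi)-c.
\end{equation}

Let $X=a+\bar a$ and $Y=b+\bar b$ be orthonormal. Expanding with \eqref{eq:half} gives $P(X,Y,X,Y)=3[a\wedge b,a\wedge b]$. Also $|a|^2|b|^2-|(a,b)|^2=\frac14(1-\langle JX,Y\rangle^2)$. Therefore
\begin{equation}\label{eq:sec}
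\sec(X,Y)=c-\tfrac34\bigl(1-\langle JX,Y\rangle^2\bigr)\,\kappa(\Span\{a,b\}),
\end{equation}
where the last term is zero if $Y=\pm JX$.

\section{The Bianchi identities}\label{sec:bianchi}

\begin{proposition}\label{prop:bianchi}
The tensor $P$ satisfies the transport equation
\begin{equation}\label{eq:transport}
(D_wP)(u,v,x,y)=-2P(u,v,\gamma_xw,y)-P(u,w,\gamma_xv,y)-P(w,v,\gamma_xu,y)
\end{equation}
and the two constraints
\begin{align}
P(u,v,\gamma_yv,y)&=0,\label{eq:linear}\\
P(u,v,\gamma_yu,\gamma_yv)&=0.\label{eq:quadratic}
\end{align}
\end{proposition}
\begin{proof}
Denote the right side of \eqref{eq:transport} by $B(u,v,w;x,y)$. Since $D$ preserves types, $D_ZP$ also satisfies \eqref{eq:half} and condition (ii) of Lemma~\ref{lem:equiv}. Since $\gamma_Z$ reverses types, $\nabla_ZP$ agrees with $D_ZP$ when there are two arguments of each type. With three arguments in $E$, we get from \eqref{eq:integrable} and \eqref{eq:half}
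\begin{equation}\label{eq:nabla31}
\begin{split}
(\nabla_xP)(u,v,w,y)&=-P(\gamma_xu,v,w,y)-P(u,\gamma_xv,w,y)-P(u,v,\gamma_xw,y)\\
&=\tfrac12B(u,v,w;x,y).
\end{split}
\end{equation}
In the second Bianchi identity
\[
(\nabla_xP)(u,v,w,y)+(\nabla_uP)(v,x,w,y)+(\nabla_vP)(x,u,w,y)=0,
\]
the last two terms are skew in $x,y$ by \eqref{eq:half}. Hence $B$ is skew in $x,y$. Taking $w=v$ and $x=y$ gives \eqref{eq:linear}. The second Bianchi identity in the last pair of arguments reads
\[
(\nabla_wP)(u,v,x,y)=(\nabla_xP)(u,v,w,y)-(\nabla_yP)(u,v,w,x).
\]
By \eqref{eq:nabla31} and the skew symmetry of $B$, this is \eqref{eq:transport}.

To prove \eqref{eq:quadratic}, fix $u,v$ and put $\Omega=P(u,v,\cdot,\cdot)$, a two-form on $\bar E$. Define $t_a:\bar E\to\bar E$ by $t_ay=\gamma_ya$. Polarizing \eqref{eq:linear} in $y$, and also interchanging $u$ and $v$, we find
\begin{equation}\label{eq:selfadjoint}
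\Omega(t_ax,y)=\Omega(x,t_ay),\qquad a=u,v.
\end{equation}
The left side of \eqref{eq:R31} vanishes by $J$-invariance, so $(D_u\gamma)_yv=-t_vt_uy$. Equation \eqref{eq:transport} gives $(D_uP)(u,v,x,y)=-3\Omega(t_ux,y)$. Differentiate the tensor identity \eqref{eq:linear} with $D_u$ and use \eqref{eq:selfadjoint}. The result is
\[
0=-3\Omega(t_ut_vy,y)-\Omega(t_vt_uy,y)
=-3\Omega(t_vy,t_uy)-\Omega(t_uy,t_vy)=2\Omega(t_uy,t_vy),
\]
which is \eqref{eq:quadratic}.
\end{proof}

We rewrite these identities in Hermitian notation. By polarization, \eqref{eq:linear} says that
\begin{equation}\label{eq:C1}
[\,a\wedge b,\,j_we\wedge w\,]\quad\text{is alternating in }a,b,e.
\end{equation}
Equations \eqref{eq:quadratic} and \eqref{eq:transport} become
\begin{gather}
[\,a\wedge b,\,j_wa\wedge j_wb\,]=0,\label{eq:C2}\\
(D_wP)(a,b,\bar u,\bar v)=-2[\,a\wedge b,j_uw\wedge v\,]-[\,a\wedge w,j_ub\wedge v\,]-[\,w\wedge b,j_ua\wedge v\,].\label{eq:T}
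\end{gather}
For $v\in E$, let $K_v$ be the Hermitian endomorphism of $E$ defined by
\[
(K_va,b)=[\,a\wedge v,b\wedge v\,].
\]

\begin{lemma}\label{lem:commute}
One has $K_vj_v=j_vK_v$. In particular $K_vj_vv=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:C1}, $(K_va,j_vb)=[a\wedge v,j_vb\wedge v]$ is skew in $a,b$. So is its conjugate $(j_vb,K_va)$. Using \eqref{eq:jskew},
\[
(j_vK_va,b)=-(j_vb,K_va)=(j_va,K_vb)=(K_vj_va,b).
\]
The second assertion follows since $K_vv=0$.
\end{proof}

\section{Extremal planes}\label{sec:extremal}

The following proposition is the main step of the paper. Its hypothesis concerns the planes at one point only.

\begin{proposition}\label{prop:extremal}
Fix a point of $M$. Let $k$ be the maximum of $\kappa$ at this point and assume $k>0$, or let $k$ be the minimum and assume $k<0$. Then there is a unitary pair $u,v$ with $\kappa(\Span\{u,v\})=k$ such that, for $q=j_vv$,
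\begin{equation}\label{eq:main}
0\leq k-c\leq2|q|^2,\qquad (D_qP)(u,v,\bar u,\bar v)=k(k-c).
\end{equation}
\end{proposition}
\begin{proof}
Call a unitary pair $u,v$ \emph{extremal} if $\kappa=k$ on its span. Put $\{\,,\,\}=k^{-1}[\,,\,]$. In both cases of the proposition, $\{u\wedge v,u\wedge v\}\leq1$ for all unitary pairs. Hence, for every unit vector $v$,
\[
S_v:=I-k^{-1}K_v\geq0.
\]
The unit vectors in $\ker S_v$ are exactly those $u$ for which $u,v$ is extremal. By Lemma~\ref{lem:commute}, $j_v$ preserves $\ker S_v$.

For an extremal pair, write
\[
p=j_uu,\qquad q=j_vv,\qquad r=j_vu,\qquad s=j_uv.
\]
Interchanging $u$ and $v$ interchanges $p$ with $q$ and $r$ with $s$. Lemma~\ref{lem:commute} gives
\begin{equation}\label{eq:qv}
\{a\wedge v,q\wedge v\}=0\qquad\text{for all }a\in E.
\end{equation}

\step{Step 1. The linear constraint on an extremal plane.}
Let $u,v$ be extremal and let $\Pi$ be their span. For $b,e,w\in\Pi$ and $a\in E$,
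\begin{equation}\label{eq:critical}
\{b\wedge e,a\wedge w\}=(b,a)(e,w)-(e,a)(b,w).
\end{equation}
Indeed, by linearity and symmetry it suffices to take $b=u$ and $e=w=v$, and then this is $S_vu=0$. Combining \eqref{eq:C1}, \eqref{eq:critical} and \eqref{eq:jskew}, we obtain
\begin{equation}\label{eq:star}
\{a\wedge b,j_we\wedge w\}=\{b\wedge e,j_wa\wedge w\}=(a,j_we)(b,w)-(a,j_wb)(e,w).
\end{equation}
Take $e=v$. The choice $w=v$, $b=u$ gives
\begin{equation}\label{eq:A}
\{a\wedge u,q\wedge v\}=-(a,r).
\end{equation}
Both sides of \eqref{eq:star} are quadratic in $\bar w$. Comparing their mixed terms at $w=u+v$, first for $b=u$ and then for $b=v$, gives
\begin{align}
\{a\wedge u,\ s\wedge v+q\wedge u\}&=(a,q-p),\label{eq:B}\\
\{a\wedge v,\ s\wedge v+q\wedge u\}&=0.\label{eq:Cc}
\end{align}

\step{Step 2. The quantity $\theta$.}
Interchange $u,v$ in \eqref{eq:B} and take $a=q$. This gives
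\[
\{q\wedge v,\ r\wedge u+p\wedge v\}=(q,p)-|q|^2.
\]
By \eqref{eq:A} and \eqref{eq:qv}, the conjugate of the left side is $-|r|^2$. Hence $(q,p)$ is real, and by symmetry
\begin{equation}\label{eq:theta}
\theta:=(q,p)=|q|^2-|r|^2=|p|^2-|s|^2.
\end{equation}

\step{Step 3. The choice of the pair.}
The extremal pairs at the given point form a compact set. From now on let $u,v$ be one at which $\theta$ is smallest. By \eqref{eq:theta}, $u$ maximizes $|j_vu|^2$ on the unit sphere of $\ker S_v$. The operator $-j_v^2$ is complex linear and preserves $\ker S_v$. By \eqref{eq:jskew} it satisfies $(-j_v^2a,b)=(j_vb,j_va)$, so it is Hermitian with quadratic form $|j_va|^2$. Thus $u$ is an eigenvector:
\[
j_vr=j_v^2u=-|r|^2u.
\]
Now apply the quadratic constraint \eqref{eq:C2} with $w=v$, $a=u$, $b=r$. It gives $|r|^2\{u\wedge r,u\wedge r\}=0$, and so $\{u\wedge r,u\wedge r\}=0$. In the same way $v$ maximizes $|j_uv|^2$ on the unit sphere of $\ker S_u$, and $\{s\wedge v,s\wedge v\}=0$. Taking $a=s$ in \eqref{eq:Cc} and conjugating, we conclude that
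\begin{equation}\label{eq:vanish}
\{q\wedge u,s\wedge v\}=0.
\end{equation}
Equation \eqref{eq:B} with $a=q$ now reads $\{q\wedge u,q\wedge u\}=|q|^2-\theta$. Therefore
\begin{equation}\label{eq:theta-sign}
\theta=(S_uq,q)\geq0.
\end{equation}

\step{Step 4. The value of $k$.}
We record one more product. By \eqref{eq:critical} and \eqref{eq:jskew},
\begin{equation}\label{eq:juq}
\{u\wedge v,j_uq\wedge v\}=(u,j_uq)=-(q,p)=-\theta.
\end{equation}
The conjugate of \eqref{eq:linear} is the tensor identity $P(\gamma_wy,w,x,y)=0$. Differentiate it with $D_u$, and evaluate at $w=v$, $x=\bar u$, $y=\bar v$. With $f=(D_u\gamma)_v\bar v\in E$, we get
\[
(D_uP)(q,v,\bar u,\bar v)+[\,f\wedge v,u\wedge v\,]=0.
\]
The second term equals $k(f,u)=-k\langle(D_u\gamma)_v\bar u,\bar v\rangle$. We compute the first from \eqref{eq:T}, using \eqref{eq:qv}, \eqref{eq:vanish} and \eqref{eq:juq}:
\[
k^{-1}(D_uP)(q,v,\bar u,\bar v)
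=-2\{q\wedge v,p\wedge v\}-\{q\wedge u,s\wedge v\}-\{u\wedge v,j_uq\wedge v\}=\theta.
\]
Hence $\langle(D_u\gamma)_v\bar u,\bar v\rangle=\theta$. The pair $v,u$ also minimizes $\theta$, so $\langle(D_v\gamma)_u\bar v,\bar u\rangle=\theta$ as well. By \eqref{eq:kappa-c} and \eqref{eq:R22},
\[
k-c=\langle(D_u\gamma)_v\bar u,\bar v\rangle+\langle(D_v\gamma)_u\bar v,\bar u\rangle=2\theta.
\]
Together with \eqref{eq:theta} and \eqref{eq:theta-sign}, this proves the inequalities in \eqref{eq:main}.

Finally, apply \eqref{eq:T} in the direction $q$. The same three products appear:
\[
k^{-1}(D_qP)(u,v,\bar u,\bar v)
=-2\{u\wedge v,j_uq\wedge v\}+\{q\wedge u,s\wedge v\}-\{q\wedge v,p\wedge v\}=2\theta=k-c.
\]
This is the equality in \eqref{eq:main}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:local}}]
If the minimum of $\kappa$ at a point is negative, then it is at least $c$ by Proposition~\ref{prop:extremal}. Hence
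\begin{equation}\label{eq:lower}
\kappa\geq\min\{0,c\}
\end{equation}
everywhere. By \eqref{eq:sec}, $\sec\leq c-\frac34\min\{0,c\}=\max\{c,c/4\}$.
\end{proof}

\section{The case of finite volume}\label{sec:negative}

Let $e_1,\dots,e_n$ be a local unitary frame of $E$, and put
\[
\xi=\sum_i\gamma_{e_i}\bar e_i,\qquad
\sigma=\sum_{i,l}R(e_i,e_l,\bar e_i,\bar e_l)=\sum_{i\neq l}\bigl(\kappa(\Span\{e_i,e_l\})-c\bigr).
\]
Both are independent of the frame. Up to a constant factor, $\xi$ is the $(1,0)$ part of the Lee vector field. The next formula is the classical comparison between the scalar and $*$-scalar curvatures of a Hermitian metric; compare \cite{Gau,HL}.

\begin{lemma}\label{lem:div}
One has $-2\divg\xi=\sigma+2|\xi|^2$, where $\divg$ is the Riemannian divergence.
\end{lemma}
\begin{proof}
Contracting \eqref{eq:R22} and using the skew symmetry of $D_Z\gamma$ gives $\sigma=-2\sum_i(D_{e_i}\xi,e_i)$. On the other hand,
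\[
\divg\xi=\sum_i\bigl(\langle\nabla_{e_i}\xi,\bar e_i\rangle+\langle\nabla_{\bar e_i}\xi,e_i\rangle\bigr)
=\sum_i(D_{e_i}\xi,e_i)+\sum_i\langle\gamma_{\bar e_i}\xi,e_i\rangle .
\]
The last sum is $-\langle\xi,\bar\xi\rangle=-|\xi|^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:complete}(1)}]
Since $c\leq0$, inequality \eqref{eq:lower} says that $\kappa\geq c$. In particular $\sigma\geq0$. By completeness, for each $L>0$ there is a compactly supported Lipschitz function $\phi$ with $|d\phi|\leq1/L$ which equals $1$ on the ball $B_L$ of radius $L$ about a fixed point. Lemma~\ref{lem:div} gives
\[
\int_M\phi^2(\sigma+2|\xi|^2)=4\int_M\phi\,d\phi(\xi)\leq\int_M\phi^2|\xi|^2+4\int_M|d\phi|^2.
\]
Hence $\int_{B_L}\sigma\leq4\vol(M)/L^2$. Letting $L\to\infty$, we get $\sigma=0$. Every two-plane is spanned by two members of some unitary frame, so $\kappa\equiv c$.

If $c=0$, then $g$ is flat by \eqref{eq:sec}. Suppose $c<0$, and let $v$ be a unit vector. Then $K_v$ is multiplication by $c$ on $v^\perp$. The vector $j_vv$ lies in $v^\perp$ by \eqref{eq:jskew}, and in $\ker K_v$ by Lemma~\ref{lem:commute}. So $j_vv=0$ for all $v$. Since $j_va$ is sesquilinear, polarization gives $j=0$, and $g$ is K\"ahler.
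\end{proof}

\section{The case of bounded torsion}\label{sec:positive}

In this section $M$ is complete and $|\nabla J|$ is bounded. Choose $\Lambda>0$ such that $|j_vv|\leq\Lambda$ for all unit vectors $v$.

\begin{lemma}\label{lem:upper}
One has $\kappa\leq\max\{0,c\}$.
\end{lemma}
\begin{proof}
Let $k_+$ be the continuous function on $M$ whose value at a point is the maximum of $\kappa$ there. By Proposition~\ref{prop:extremal}, $k_+\leq\max\{0,c+2\Lambda^2\}$. Suppose that $k_0:=k_+(o)>\max\{0,c\}$ at some point $o$, and let $\eps>0$. By completeness, $k_+-\eps\,d(o,\cdot)$ attains its maximum at a point $o'$. Put $k=k_+(o')$. Then
\[
k\geq k_0,\qquad k_+\leq k+\eps\,d(o',\cdot).
\]

Take the pair $u,v$ at $o'$ given by Proposition~\ref{prop:extremal}. Extend it to a local unitary pair with $Du=Dv=0$ at $o'$, and put $F=P(u,v,\bar u,\bar v)$. This smooth function satisfies $F\leq k_+$ and $F(o')=k$. Hence $|dF|\leq\eps$ at $o'$. By \eqref{eq:main},
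\[
0<k_0(k_0-c)\leq k(k-c)=dF(q)\leq\eps\Lambda .
\]
This is impossible for small $\eps$.
\end{proof}

We will use Berger's rigidity theorem \cite{Berger} (see also \cite[Chapter 6]{CE}) in the following form. \emph{Let $c>0$. A complete, simply connected Riemannian manifold with $c/4\leq\sec\leq c$ is homeomorphic to a sphere or isometric to a compact symmetric space of rank one.}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:complete}(2)}]
By \eqref{eq:lower} and Lemma~\ref{lem:upper}, $\kappa$ lies between $0$ and $c$. By \eqref{eq:sec}, the sectional curvature lies between $c/4$ and $c$. It remains to treat the case $c>0$. Then $M$ is compact by Myers' theorem, and simply connected by Synge's theorem.

Let $\rho$ be the trace of $R^D$ on $E$. The form $\sqrt{-1}\rho$ is real and closed. By the first formula in \eqref{eq:RD} and $J$-invariance, it has type $(1,1)$. For a unit vector $v$, the second formula in \eqref{eq:RD} and \eqref{eq:half} give
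\[
\rho(v,\bar v)=c+\tfrac12\tr K_v+\sum_i|j_ve_i|^2\geq c>0,
\]
because $\kappa\geq0$. Thus $\sqrt{-1}\rho$ is a K\"ahler form, and $b_2(M)>0$.

In real dimension $2n\geq4$, the only space in Berger's theorem with $b_2>0$ is $\C\mathbb P^n$. So $(M,g)$ is isometric to $\C\mathbb P^n$ with a Fubini--Study metric. Let $J_0$ be the standard complex structure. The sectional curvatures fill an interval $[\lambda/4,\lambda]\subset[c/4,c]$, so $\lambda=c$. The planes of curvature $c$ are then exactly the $J_0$-complex lines. Since $H\equiv c$, we have $JX=\pm J_0X$ for every unit vector $X$. The unit tangent bundle is connected, so $J=J_0$ or $J=-J_0$. In either case $(M,J,g)$ is holomorphically isometric to $\C\mathbb P^n$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:conclusion}

\begin{proof}[{\bf Proof of Theorem~\ref{thm1}}]
A compact manifold is complete, has finite volume, and has bounded $\nabla J$. The case $c\leq0$ is therefore contained in Theorem~\ref{thm:complete}(1), and the case $c>0$ in Theorem~\ref{thm:complete}(2).
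\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor}}]
Either condition implies that $H\equiv c$. By Lemma~\ref{lem:equiv} the curvature is then $J$-invariant, and Theorem~\ref{thm1} applies.
\end{proof}

We close with some examples which show the role of the hypotheses.

\begin{remark}
Some global assumption is needed for each value of $c$. For $c>0$, take the complement of a point in the round sphere $S^{2n}$, with the complex structure given by stereographic projection. For $c<0$, take the upper half-space model of real hyperbolic space in $\C^n$. This example is non-K\"ahler, complete and homogeneous, so finite volume cannot be replaced by bounded $\nabla J$ in Theorem~\ref{thm:complete}(1).

For $c=0$, let $h$ be the Fubini--Study metric of holomorphic sectional curvature $1$ on $\C\mathbb P^m$, $m\geq2$. Consider
\[
g=dt_1^2+dt_2^2+t_2^2\,h
\]
on $\{t_1+\sqrt{-1}\,t_2:t_2>0\}\times\C\mathbb P^m$, with the product complex structure. The curvature of this warped product is the pull-back of $t_2^2(R^h-R_0^h)$. It is $J$-invariant and $H\equiv0$. The maximum of $\kappa$ at a point is $t_2^{-2}$, and the minimum of the sectional curvature is $-\frac34t_2^{-2}$. Thus Theorem~\ref{thm:local} has no local counterpart from below. We do not know whether the bound on $\nabla J$ can be dropped from Theorem~\ref{thm:complete}(2) when $c\geq0$.
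\end{remark}

\begin{remark}\label{rem:open}
Without \eqref{eq:gray}, the tensor $P$ has an additional component $P(u,v,w,y)$. Its derivatives enter \eqref{eq:nabla31}, so the constraints \eqref{eq:linear} and \eqref{eq:quadratic} become differential equations and the proof of Proposition~\ref{prop:extremal} no longer applies. The conclusion of Conjecture~\ref{conj1} implies that this component is zero. By Theorem~\ref{thm1} and Lemma~\ref{lem:equiv}, the conjecture is therefore equivalent to the following statement: on a compact Hermitian manifold with constant $H$, the vector $JX$ is an eigenvector of the Jacobi operator of $X$ for every $X\neq0$.
\end{remark}

\end{document}
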